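# Two-sided uniform Hanson–Wright inequalities for arbitrary product measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klochkov and Zhivotovskiy bounded the upper tail of a supremum of quadratic forms in independent variables in terms of $\|\max_i|X_i|\|_{\psi_2}$. We bound both tails, for arbitrary independent variables, in terms of a smaller parameter: the distance from the random vector to boxes. This parameter equals the convex concentration constant up to universal factors, so our leading coefficient is optimal for every distribution. We extend the inequality to chaoses of all orders. We also answer a question of Adamczak: convex concentration implies the uniform Hanson–Wright inequality for independent coordinates, but not in general.

## 1. Introduction

We write $|\cdot|$ for the Euclidean norm and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. Constants $C,c>0$ are universal, $C_d$ depends only on $d$, and all may change from line to line.

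### 1.1 Previous results

Let $X$ be a centered random vector in $\mathbb R^n$ and $\mathcal A$ a finite family of symmetric matrices. Put
$$Z_{\mathcal A}=\max_{A\in\mathcal A}\,(X^\top AX-\mathbb EX^\top AX),\qquad U=\mathbb E\max_{A\in\mathcal A}|AX|,\qquad V=\max_{A\in\mathcal A}\|A\|_{\rm op},$$
$$K=\max_i\|X_i\|_{\psi_2},\qquad M=\big\|\max_i|X_i|\big\|_{\psi_2},\qquad K_{\rm cx}=\sup_f\|f(X)-\mathbb Ef(X)\|_{\psi_2},$$
where $f$ ranges over convex 1-Lipschitz functions. The *uniform Hanson–Wright inequality* with parameter $L$ states that for $t\ge1$, with probability at least $1-e^{-t}$,
$$|Z_{\mathcal A}-\mathbb EZ_{\mathcal A}|\le C\big(LU\sqrt t+L^2Vt\big).\tag{1}$$

- Talagrand [T96] proved (1) with $L=1$ for independent random signs.
- Adamczak [A15, Theorem 2.4] proved (1) when *all* 1-Lipschitz functions of $X$ have subgaussian fluctuations with constant $L$. In the remark after that theorem he asked whether convex functions suffice, that is, whether one can take $L=K_{\rm cx}$.
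- For independent coordinates, Klochkov and Zhivotovskiy [KZ, Theorem 1.1] proved the upper tail of (1) with $L=M$. They showed that $L=K$ is impossible and left the lower tail open.
- Sambale [S] extended their upper tail bound to $\|\max_i|X_i|\|_{\psi_\alpha}$, $0<\alpha\le2$.
- Upper tail bounds for suprema of higher-order chaoses appear in [BBLM, A05, GSS]. The two-sided bound in [GSS] uses larger parameters, in which the supremum is taken entry by entry.

For convex Lipschitz functions, [GRSST] characterizes dimension-free concentration of i.i.d. variables. Huang and Tikhomirov [HT] found the optimal dimension-dependent bound for the worst subgaussian product measure. Hu [H] treats convex functions of $X^{\otimes d}$ in terms of their Hilbert–Schmidt Lipschitz constant, rather than $U$ and $V$.

A separate line of work [ALM, DS, BMM] bounds the size of suprema of quadratic forms up to multiplicative constants. It does not give concentration around the mean.

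### 1.2 New results

A *box* is a product of closed intervals, possibly unbounded. For $p\ge1$ define
$$\beta_p=\sup\big\{\|\operatorname{dist}(X,B)\|_p:\ B\text{ a box},\ \mathbb P(X\in B)\ge e^{-p}\big\},$$
$$\kappa_p=\sup\big\{\|f(X)-\mathbb Ef(X)\|_p:\ f\text{ convex and 1-Lipschitz}\big\}.$$
Both are nondecreasing in $p$. For independent coordinates, $\operatorname{dist}(X,B)^2$ is simply a sum of independent nonnegative variables.

**Theorem 1.** *Let $X$ have independent coordinates, $p\ge1$ and $\|X\|_p<\infty$. Then*
$$\beta_p/4\le\kappa_p\le C\beta_p.$$
*Moreover, $\|f(X)-\mathbb Ef(X)\|_p\le C\beta_p$ for every 1-Lipschitz $f:\mathbb R^n\to\mathbb R$ that is separately convex (convex in each variable).*

Let $\mathcal Q$ be a finite family of polynomials $q(x)=x^\top A_qx+\langle b_q,x\rangle+c_q$ with $A_q$ symmetric. Put
$$Z(x)=\max_{q\in\mathcal Q}q(x),\qquad N(x)=\max_{q\in\mathcal Q}|\nabla q(x)|,\qquad V=\max_{q\in\mathcal Q}\|A_q\|_{\rm op}.\tag{2}$$

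**Theorem 2 (main theorem).** *Let $X$ have independent coordinates, not necessarily centered. If $p\ge1$ and $\|X\|_{2p}<\infty$, then*
$$\|Z(X)-\mathbb EZ(X)\|_p\le C\big(\beta_p\,\mathbb EN(X)+\beta_{2p}^2V\big),\tag{3}$$
$$\|Z(X)-\mathbb EZ(X)\|_p\le C\beta_{2p}\|N(X)\|_{2p}.\tag{4}$$
*Conversely, for every such $X$ and $p$, if the left side is at most $a\,\mathbb EN(X)+bV$ for all $\mathcal Q$, then $a\ge\beta_p/4$.*

**Corollary 3.** *For independent centered coordinates and $t\ge1$, the two-sided inequality (1) holds with*
$$L=\min\Big\{M,\ K\sqrt{\log(2+n/t)},\ K_{\rm cx}\Big\}.$$
*Also, if $\gamma$ is a standard Gaussian vector, then with probability at least $1-e^{-t}$,*
$$|Z_{\mathcal A}-\mathbb EZ_{\mathcal A}|\le CLK\Big(\sqrt t\;\mathbb E\max_{A\in\mathcal A}|A\gamma|+Vt\Big).\tag{5}$$

The choice $L=M$ supplies the lower tail missing from [KZ]. The other two choices improve the upper tail as well. For example, if half of the coordinates are Gaussian and half are signs, then $K_{\rm cx}\le C$ while $M\asymp\sqrt{\log n}$. The factor $\log(2+n/t)$ is sharp (Section 6). Inequality (5) extends [KZ, Proposition 1.2] to both tails and removes its symmetry assumption.

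**Theorem 4.** *Let $\mathcal Q$ be a finite family of polynomials of degree at most $d$ that are affine in each variable. Put $Z=\max_qq$ and*
$$N_k(x)=\max_{q\in\mathcal Q}\ \sup_{|u_1|,\dots,|u_k|\le1}\nabla^kq(x)[u_1,\dots,u_k].$$
*Let $X$ have independent coordinates, $p\ge1$, $r=4^ddp$ and $\|X\|_r<\infty$. Then*
$$\|Z(X)-\mathbb EZ(X)\|_p\le C_d\sum_{k=1}^d\beta_r^k\,\mathbb EN_k(X).$$

For $d\ge3$, the lower tail is, to my knowledge, new even for random signs.

**Theorem 5.** *For every integer $k\ge1$ there are a centered vector $X$, with dependent coordinates allowed, and a finite family $\mathcal A$ such that $K_{\rm cx}\le C$, $U\le\sqrt k$, $V=1$, and*
$$\mathbb P(Z_{\mathcal A}-\mathbb EZ_{\mathcal A}\ge k/4)\ge\tfrac14,\qquad\mathbb P(Z_{\mathcal A}-\mathbb EZ_{\mathcal A}\le-k/4)\ge\tfrac14.$$
*So without independence, both tails of (1) can fail for $L=K_{\rm cx}$.*

### 1.3 Method and tools

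Section 2 couples two measures so that their difference is a short vector plus a martingale that moves one coordinate at a time. Section 3 uses the coupling to treat regular monotone images of a smoothed exponential measure. Section 4 shows that every product measure takes this form after clipping to a box.

Coupling coordinate by coordinate is Marton's idea [Mar]. The monotone map from the exponential law was used for convex concentration in [BG, GRSST]. Our clipping refines the truncation in [KZ].

Theorems 1, 2 and 4 use the contraction principle for random signs [LT, Theorem 4.4] and the following inequality of Talagrand [T91] (see also [Mau]). Let $\eta$ have independent coordinates with density $\frac12e^{-|x|}$. Put
$$\mathsf c(y,y')=\sum_i\min\big(|y_i-y_i'|,|y_i-y_i'|^2\big),\qquad\mathsf c(y,\Omega)=\inf_{y'\in\Omega}\mathsf c(y,y').$$
Then for every Borel set $\Omega$ of positive measure,
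$$\mathbb E\exp\big(\mathsf c(\eta,\Omega)/C\big)\le1/\mathbb P(\eta\in\Omega).\tag{6}$$

## 2. A swap coupling

Call a pair of functions $(F,N)$ on $\mathbb R^n$ *admissible of order $d$* in either of two cases.

**(I)** $F=Z$ and $N$ are given by (2), and $d=1$.

**(II)** $F$ is continuous and separately convex, $N$ is Borel and locally bounded, and $|F(x+u)-F(x)|\le N(x)(1+|u|)^d$ for all $x,u$.

In case (I), the seminorm $\Gamma(u)=\max_q|2A_qu|$ satisfies
$$|N(x)-N(y)|\le\Gamma(x-y)\le N(x)+N(y).\tag{7}$$
We also use the identity, valid for polynomials of degree at most two,
$$q(x)-q(y)=\tfrac12\langle\nabla q(x)+\nabla q(y),\,x-y\rangle.\tag{8}$$
Let $h^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$ denote the squared Hellinger distance.

**Lemma 6.** *Let $\mu=\bigotimes_i\mu_i$ and $\nu$ be probability measures on a bounded box with side lengths $\ell_i$, and let $\ell=\max_i\ell_i>0$. Suppose that either*

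*(i) $\nu=\bigotimes_i\nu_i$ and $\rho^2=\ell^2+\sum_i\ell_i^2h^2(\mu_i,\nu_i)$; or*

*(ii) $\nu=\mu(\cdot\mid E)$ with $\mu(E)=e^{-s}$, and $\rho^2=(1+s)\ell^2$.*

*Then every admissible pair of order $d$ satisfies*
$$\Big|\int F\,d\mu-\int F\,d\nu\Big|\le C_d(1+\rho)^d\,\mathcal N,\qquad\text{where }\mathcal N=\|N\|_{L_2(\mu)}+\|N\|_{L_2(\nu)}.$$

**Proof.** *Step 1: construction.* Take densities with respect to $\mu_i+\nu_i$ in case (i), and with respect to $\mu_i$ in case (ii). Let $f_i$ be the density of $\mu_i$.

Draw $X\sim\mu$. Suppose $W_1,\dots,W_{i-1}$ have been constructed. Let $g_i$ be the conditional density under $\nu$ of the $i$-th coordinate, given that the earlier ones are $W_1,\dots,W_{i-1}$. Put
$$P_i(x,y)=f_i(x)g_i(y),\qquad Q_i(x,y)=P_i(y,x),\qquad h_i^2=\int(\sqrt{f_i}-\sqrt{g_i})^2.$$
Using fresh randomness, draw $Y_i$ with density $g_i$, and then $\theta_i\in\{0,1\}$ with mean $(1-Q_i/P_i)_+(X_i,Y_i)$. Set
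$$(W_i,W_i')=\begin{cases}(X_i,Y_i)&\text{if }\theta_i=0,\\(Y_i,X_i)&\text{if }\theta_i=1.\end{cases}$$

Let $\mathcal G_i=\sigma(X_j,Y_j,\theta_j:j\le i)$. Given $\mathcal G_{i-1}$, the pair $(X_i,Y_i)$ has density $P_i$. Hence $(W_i,W_i',\theta_i)$ has conditional density
$$\min(P_i,Q_i)\ \text{ on }\{\theta_i=0\},\qquad(Q_i-P_i)_+\ \text{ on }\{\theta_i=1\}.\tag{9}$$
These two functions sum to $Q_i$. Therefore $W\sim\nu$ and $W'\sim\mu$.

The joint density of $(W,W',\theta)$ is the product of the factors (9), which depend on the past only through $W$. So, given $(W,W')$, the $\theta_i$ are independent with means $(1-P_i/Q_i)_+(W_i,W_i')$.

*Step 2: two readings of the coupling.* Define a source $S$, a target $S^*$, and $\Delta,\alpha_i,\mathcal F_i$ by either row of the table.

| $S$ | $S^*$ | $\Delta$ | $\alpha_i$ | $\mathcal F_i$ |
|---|---|---|---|---|
| $X$ | $W$ | $Y-X$ | $(1-Q_i/P_i)_+(X_i,Y_i)$ | $\sigma(X,Y_{\le i},\theta_{<i})$ |
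| $W$ | $X$ | $W'-W$ | $(1-P_i/Q_i)_+(W_i,W_i')$ | $\sigma(W,W',\theta_{<i})$ |

It suffices to bound $\mathbb EF(S)-\mathbb EF(S^*)$ from above in both readings. The rest of the proof applies to both.

Put $D=W'-X$. Checking the cases $\theta_i=0$ and $\theta_i=1$ gives
$$S_i^*=S_i+\theta_i\Delta_i,\qquad D_i=(1-\theta_i)\Delta_i.$$
The variables $S,\alpha_{\le i},\Delta_{\le i},\theta_{<i}$ are $\mathcal F_i$-measurable, and $\mathbb E[\theta_i\mid\mathcal F_i]=\alpha_i$. Thus
$$S^*=S+v+a,\qquad v_i=(\theta_i-\alpha_i)\Delta_i,\qquad a_i=\alpha_i\Delta_i,$$
where $v_1,\dots,v_{i-1}$ are $\mathcal F_i$-measurable and $\mathbb E[v_i\mid\mathcal F_i]=0$.

*Step 3: the vector $a$ is short.* The variable $\alpha_i\in[0,1]$ is $\mathcal G_i$-measurable. Exchanging $x$ and $y$ exchanges $P_i$ and $Q_i$, so in both readings
$$\mathbb E[\alpha_i^2\mid\mathcal G_{i-1}]=\int\frac{(P_i-Q_i)_+^2}{P_i}\le4\int(\sqrt{P_i}-\sqrt{Q_i})_+^2=2\int(\sqrt{P_i}-\sqrt{Q_i})^2\le4h_i^2.$$
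The last step uses $\int\sqrt{P_iQ_i}=(1-h_i^2/2)^2$.

Put $w_i=\ell_i^2/\ell^2$ and $\Sigma=\sum_iw_ih_i^2$. Since $e^x\le1+2x$ on $[0,1]$,
$$\mathbb E\big[e^{w_i\alpha_i^2/16}\mid\mathcal G_{i-1}\big]\le e^{w_ih_i^2/2}.$$
Iterating gives $\mathbb E\exp(\sum_iw_i\alpha_i^2/16-\Sigma/2)\le1$. As $|\Delta_i|\le\ell_i$, the Cauchy–Schwarz inequality yields
$$\mathbb E\exp\big(|a|^2/(32\ell^2)\big)\le(\mathbb Ee^{\Sigma/2})^{1/2}.$$

In case (i), $\Sigma$ is deterministic and at most $\rho^2/\ell^2$. In case (ii), $\prod_ig_i(W_i)=e^s$ almost surely, and
$$\mathbb E\big[g_i(W_i)^{-1/2}\mid\mathcal G_{i-1}\big]=\int\sqrt{g_i}\,d\mu_i=1-h_i^2/2\le e^{-h_i^2/2}.$$
Iterating this gives $\mathbb E\exp(\sum_ih_i^2/2)\le e^{s/2}$.

In both cases, therefore, $\mathbb E\exp(|a|^2/(32\ell^2))\le\exp(\rho^2/(4\ell^2))$. So $\mathbb P(|a|^2>8\rho^2+32\ell^2u)\le e^{-u}$ for $u\ge0$. Since $\ell\le\rho$,
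$$\|a\|_{2d}\le C_d\,\rho.\tag{10}$$

*Step 4: case (II).* Add the coordinates of $v$ to $S$ one at a time. By separate convexity and Jensen's inequality given $\mathcal F_i$, the $i$-th addition does not decrease the expectation of $F$. Hence
$$\mathbb EF(S)\le\mathbb EF(S+v)=\mathbb EF(S^*-a)\le\mathbb EF(S^*)+\mathbb E\big[N(S^*)(1+|a|)^d\big].$$
Cauchy–Schwarz and (10) finish this case.

*Step 5: case (I).* Let $q$ be the first maximizer at $S$ in a fixed ordering of $\mathcal Q$, and let $A=A_q$. These are $\mathcal F_1$-measurable, and $F(S)-F(S^*)\le q(S)-q(S^*)$. With $e_i$ the standard basis vectors, define the seminorm
$$R(x)=\max_{q'\in\mathcal Q}\Big(\sum_i|A_{q'}e_i|^2x_i^2\Big)^{1/2}.$$
We have
$$\mathbb E[v_i^2\mid\mathcal F_i]=\alpha_i(1-\alpha_i)\Delta_i^2=\mathbb E[a_iD_i\mid\mathcal F_i]\le\mathbb E[D_i^2\mid\mathcal F_i].$$
Given $S$, the variables $v_i$ and $v_iv_j$ ($i\ne j$) have mean zero. Consequently,
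$$\big|\mathbb E[q(S+v)-q(S)]\big|=\Big|\mathbb E\sum_iA_{ii}a_iD_i\Big|\le\|a\|_2\|R(D)\|_2,$$
$$\mathbb E|Av|^2=\mathbb E\sum_i|Ae_i|^2v_i^2\le\mathbb ER(D)^2.$$
By (8) and $\nabla q(S+v)=\nabla q(S)+2Av$,
$$|q(S^*)-q(S+v)|\le|a|\big(\tfrac12N(S^*)+\tfrac12N(S)+|Av|\big).$$
Together these give
$$\mathbb EF(S)-\mathbb EF(S^*)\le\|a\|_2\big(\tfrac12\mathcal N+2\|R(D)\|_2\big).$$

It remains to bound $R(D)$. For independent signs $\varepsilon_i$ we have $4R(x)^2\le\mathbb E_\varepsilon\Gamma((\varepsilon_ix_i)_i)^2$. Let $X'$ be an independent copy of $X$, so that $X-X'$ has independent symmetric coordinates. Both $W'$ and $X$ have law $\mu$. The triangle inequality, Jensen's inequality and (7) now give
$$\|R(D)\|_2\le2\|R(X-\mathbb EX)\|_2\le2\|R(X-X')\|_2\le\|\Gamma(X-X')\|_2\le2\mathcal N.$$
Thus $\mathbb EF(S)-\mathbb EF(S^*)\le5\|a\|_2\,\mathcal N$, and (10) completes the proof. ∎

**Lemma 7.** *Let $p\ge1$, and let $\mu$ be a product probability measure on a box with side lengths $4/\sqrt p$. Every admissible pair of order $d$ satisfies*
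$$\Big\|F-\int F\,d\mu\Big\|_{L_p(\mu)}\le C_d\|N\|_{L_{2p}(\mu)}.$$

**Proof.** For $\tau>0$, let $E$ be either of the events $\{\pm(F-\int F\,d\mu)>\tau\}$. Suppose $\mu(E)=e^{-s}>0$ and put $\nu=\mu(\cdot\mid E)$. Then
$$\|N\|_{L_2(\nu)}\le\|N\|_{L_{2p}(\nu)}\le e^{s/(2p)}\|N\|_{L_{2p}(\mu)}.$$
By Lemma 6(ii),
$$\tau\le C_d\big(1+4\sqrt{(1+s)/p}\big)^de^{s/(2p)}\|N\|_{L_{2p}(\mu)}\le b\,e^{3s/(4p)},\qquad b=C_d'\|N\|_{L_{2p}(\mu)}.$$
Thus $\mu(E)\le\min\{1,(b/\tau)^{4p/3}\}$. Integrating both tails against $p\tau^{p-1}d\tau$ bounds the $p$-th moment by $8b^p$. ∎

## 3. Regular product measures

Let $\eta$ be as in (6). Let $\zeta$ be independent of $\eta$, with independent coordinates of density $\varphi(z)=\cos^2(\pi z/2)\mathbf 1_{[-1,1]}(z)$. Put
$$\xi=\eta+\zeta,\qquad\omega_p(u)=\sqrt{u/p}+u/p.$$

**Proposition 8.** *Let $p\ge1$ and $X_i=T_i(\xi_i)$, where each $T_i$ is nondecreasing and*
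$$T_i(s+u)-T_i(s)\le\omega_p(u)\qquad(s\in\mathbb R,\ u\ge1).$$
*Then every admissible pair of order $d$ with $\|N(X)\|_{2p}<\infty$ satisfies*
$$\|F(X)-\mathbb EF(X)\|_p\le C_d\|N(X)\|_{2p}.$$

**Proof.** Let $\mu_y$ be the law of $X$ given $\eta=y$. It is a product measure on a box with sides at most $\omega_p(2)\le4/\sqrt p$. Put
$$G(y)=\int F\,d\mu_y,\qquad H(y)=\|N\|_{L_{2p}(\mu_y)},\qquad b=\|H(\eta)\|_{2p}=\|N(X)\|_{2p}.$$
Lemma 7, applied conditionally on $\eta$, gives
$$\|F(X)-G(\eta)\|_p\le C_d\,b.\tag{11}$$

Fix $y,y'$ and put $\delta_i=|y_i-y_i'|$. The measures $\mu_y$ and $\mu_{y'}$ live on a common box with sides $\ell_i=\omega_p(\delta_i+2)$. These satisfy
$$\ell_i^2\le24/p\quad\text{if }\delta_i\le1,\qquad\ell_i^2\le6\delta_i/p+18\delta_i^2/p^2\quad\text{if }\delta_i>1.$$
The function $\sqrt\varphi$ is Lipschitz, and its derivative has squared $L_2(\mathbb R)$ norm $\pi^2/4$. Hellinger distance does not increase under the map $T_i$. So the $i$-th marginals of $\mu_y$ and $\mu_{y'}$ satisfy $h^2\le3\min(1,\delta_i^2)$.

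In Lemma 6(i) we therefore have $\rho\le C(1+\mathsf c(y,y')/p)$, and hence
$$|G(y)-G(y')|\le C_d\big(1+\mathsf c(y,y')/p\big)^d\big(H(y)+H(y')\big).$$

Let $m$ be a median of $G(\eta)$ and $\Omega=\{G\le m,\ H\le2b\}$. By Markov's inequality, $\mathbb P(\eta\in\Omega)\ge1/4$. Taking the infimum over $y'\in\Omega$ gives
$$(G(\eta)-m)_+\le C_d\big(1+\mathsf c(\eta,\Omega)/p\big)^d\big(H(\eta)+2b\big).$$
By (6), $\|\mathsf c(\eta,\Omega)\|_{2dp}\le Cdp$. Cauchy–Schwarz then gives $\|(G(\eta)-m)_+\|_p\le C_db$. The set $\{G\ge m,\ H\le2b\}$ gives the same bound for the negative part.

With (11) we obtain $\|F(X)-m\|_p\le C_db$. Replacing $m$ by the mean costs at most a factor of 2. ∎

## 4. Clipping an arbitrary product measure

The variable $\xi_i$ is symmetric and has a positive density. So any vector with independent coordinates can be realized as $X_i=T_i(\xi_i)$ with nondecreasing $T_i:\mathbb R\to\mathbb R$. Since $e^{-|x+u|}\ge e^{-u}e^{-|x|}$ for $u\ge0$, we also have
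$$\mathbb P(\xi_i>s+u)\ge e^{-u}\,\mathbb P(\xi_i>s)\qquad(u\ge0).\tag{12}$$

**Lemma 9.** *Let $p\ge1$ and $0<\beta_p<\infty$. There are nondecreasing maps $\bar T_i$ such that, with $\bar X_i=\bar T_i(\xi_i)$ and a universal constant $C_0$:*

*(a) $\bar T_i(s+u)-\bar T_i(s)\le C_0\beta_p\,\omega_p(u)$ for all $s\in\mathbb R$ and $u\ge1$;*

*(b) $\|X-\bar X\|_r\le C_0\beta_r$ for all $r\ge p$;*

*(c) $\|N(\bar X)\|_{2p}\le C_0\|N(X)\|_{2p}$ for every $N$ of the form (2).*

**Proof.** *Step 1: an upper bound.* For a set $I$ of coordinates and numbers $s_i\ge0$, put
$$\pi_i=\mathbb P(\xi_i>s_i)\le\tfrac12,\qquad D_I=\Big(\sum_{i\in I}(X_i-T_i(s_i))_+^2\Big)^{1/2}.$$
We claim that
$$\sum_{i\in I}\pi_i\le9p\quad\Longrightarrow\quad\|D_I\|_r\le37\beta_r\ \text{ for all }r\ge p.\tag{13}$$
Partition $I$ into as few groups as possible, each with $\sum\pi_i\le p/2$. Any two groups have total weight greater than $p/2$, so there are at most 37 groups.

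For a group $I'$, the variable $D_{I'}$ is the distance from $X$ to the box $\{x:x_i\le T_i(s_i)\text{ for }i\in I'\}$. This box has probability at least $\prod_{I'}(1-\pi_i)\ge\exp(-2\sum_{I'}\pi_i)\ge e^{-p}$. Summing over the groups proves (13).

*Step 2: large increments are rare.* Let $m=\lceil p\rceil\le2p$ and $\sigma=100e^4\beta_p/\sqrt p$. Let $s_i$ be the least nonnegative integer for which
$$T_i(s_i+u_i)-T_i(s_i)>\sigma\sqrt{u_i}\quad\text{for some }u_i\in\{1,\dots,m\},$$
and fix such a $u_i$. If there is no such integer, put $s_i=\infty$ and $\pi_i=0$. We claim that
$$\sum_i\pi_i<4m\le8p.\tag{14}$$

Suppose not. Choose a set $I$ of coordinates with finite $s_i$ such that $4m\le\sum_I\pi_i\le4m+\frac12\le9p$. Let $J=\{i\in I:\xi_i>s_i\}$. The variance of $|J|$ is at most its mean, so Chebyshev's inequality gives $\mathbb P(|J|\ge m)\ge1/2$.

Condition on a value of $J$ with $|J|\ge m$. Since $1\le u_i\le m$, there is $J'\subset J$ with $m\le\sum_{J'}u_i\le2m$. By independence and (12), with conditional probability at least $e^{-2m}$ we have $\xi_i>s_i+u_i$ for all $i\in J'$. On that event $D_I\ge\sigma\sqrt m$. Therefore
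$$\|D_I\|_p\ge\sigma\sqrt m\,\big(e^{-2m}/2\big)^{1/p}\ge50\beta_p.$$
This contradicts (13) and proves (14).

*Step 3: clipping.* Write $s_i^+=s_i$. Apply the same construction to $-X$, using the maps $s\mapsto-T_i(-s)$ and the variables $-\xi_i$, to obtain $s_i^-$. Define
$$\bar T_i(s)=T_i\big(\max\{-s_i^-,\min\{s,s_i^+\}\}\big).$$
Part (b) follows from (13) and (14), applied to $X$ and to $-X$.

For (a), consider an interval of length $k\ge1$ with integer endpoints, lying on one side of zero. If $k\le m$, the minimality of $s_i^\pm$ shows that $\bar T_i$ increases on it by at most $\sigma\sqrt k$. If $k>m$, subdividing gives the bound $\lceil k/m\rceil\sigma\sqrt m\le2\sigma k/\sqrt p$. In either case the increase is at most $2\sigma\sqrt p\,\omega_p(k)$. Any real interval of length $u\ge1$ is covered by at most two such intervals, each of length at most $3u$. This proves (a).

*Step 4: proof of (c).* We pass from $X$ to $\bar X$ in two stages. First replace $X_i$ by $\min\{X_i,T_i(s_i^+)\}$, and then take the maximum with $T_i(-s_i^-)$. An infinite threshold means that nothing is changed. Each stage applies a 1-Lipschitz map to each coordinate. By (14), each leaves the whole vector unchanged with probability at least $e^{-16p}$. So it suffices to treat one such stage, which we denote by $X\mapsto Y$.

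Let $(X',Y')$ be an independent copy of $(X,Y)$. The pairs $(X_i-X_i',\,Y_i-Y_i')$ are independent and symmetric, and $|Y_i-Y_i'|\le|X_i-X_i'|$. The contraction principle and (7) give
$$\|\Gamma(Y-Y')\|_{2p}\le\|\Gamma(X-X')\|_{2p}\le2\|N(X)\|_{2p}.$$
The event $\{Y'=X'\}$ is independent of $Y$, and on it $N(Y)\le N(X')+\Gamma(Y-Y')$. Hence $e^{-8}\|N(Y)\|_{2p}\le3\|N(X)\|_{2p}$. ∎

## 5. Proofs of the concentration inequalities

If $\beta_p=0$, testing the two half-spaces determined by a median of each $X_i$ shows that $X$ is constant. So we assume $\beta_p>0$.

**Proof of Theorem 1.** Let $B$ be a box with $\mathbb P(X\in B)\ge e^{-p}$. The function $f=\operatorname{dist}(\cdot,B)$ is convex, 1-Lipschitz and zero on $B$. Hence $\kappa_p\ge e^{-1}\mathbb Ef(X)$, and $\|f(X)\|_p\le(e+1)\kappa_p$. This proves $\beta_p\le4\kappa_p<\infty$.

Now let $f$ be separately convex and 1-Lipschitz. Take $\bar X$ from Lemma 9 and put $b=C_0\beta_p$. Apply Proposition 8 to $\bar X/b$, with $F(x)=f(bx)$, $N\equiv b$ and $d=1$. This gives $\|f(\bar X)-\mathbb Ef(\bar X)\|_p\le C\beta_p$. Lemma 9(b) gives $\|f(X)-f(\bar X)\|_p\le C_0\beta_p$, and the claim follows. ∎

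**Proof of Theorem 2.** Take the same $\bar X$ and $b$. Apply Proposition 8 to $\bar X/b$ and the polynomials $q(b\,\cdot)$. With Lemma 9(c), this gives
$$\|Z(\bar X)-\mathbb EZ(\bar X)\|_p\le C\beta_p\|N(\bar X)\|_{2p}\le C\beta_p\|N(X)\|_{2p}.\tag{15}$$
The function $N$ is convex and $2V$-Lipschitz. By (8),
$$|Z(X)-Z(\bar X)|\le\tfrac12\big(N(X)+N(\bar X)\big)|X-\bar X|\le N(X)|X-\bar X|+V|X-\bar X|^2.\tag{16}$$
By Cauchy–Schwarz and Lemma 9(b),(c), the middle expression has $L_p$ norm at most $C\beta_{2p}\|N(X)\|_{2p}$. Together with (15), this proves (4).

Theorem 1 gives $\|N(X)-\mathbb EN(X)\|_{2p}\le CV\beta_{2p}$. So the right side of (15) is at most $C(\beta_p\mathbb EN(X)+\beta_{2p}^2V)$. The last expression in (16) has $L_p$ norm at most
$$\mathbb EN(X)\,\|X-\bar X\|_p+\|N(X)-\mathbb EN(X)\|_{2p}\|X-\bar X\|_{2p}+V\|X-\bar X\|_{2p}^2,$$
which obeys the same bound by Lemma 9(b). This proves (3).

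For the converse, every convex 1-Lipschitz function is an increasing limit of finite maxima of affine 1-Lipschitz functions. For these maxima, $V=0$ and $N\le1$. Dominated convergence gives $a\ge\kappa_p\ge\beta_p/4$. ∎

**Proof of Corollary 3.** We use two known estimates for a convex 1-Lipschitz function $f$ of independent variables. By [KZ, Lemma 1.4],
$$\mathbb P(|f(X)-\mathbb Ef(X)|>u)\le e^{-cu^2/M^2}\qquad(u\ge CM).$$
By [HT, Theorem 1.3], for $n\ge2$ and $u>0$,
$$\mathbb P(|f(X)-\operatorname{Med}f(X)|\ge u)\le2\exp\Big(-\frac{cu^2}{K^2\log(2+K^2n/u^2)}\Big).$$
For $u\ge K\sqrt p$, the logarithm is at most $\log(2+n/p)$. Integrating these tails and using the definition of $K_{\rm cx}$ gives
$$\beta_p\le4\kappa_p\le C\sqrt p\,\min\big\{M,\ K\sqrt{\log(2+n/p)},\ K_{\rm cx}\big\}.$$
This also holds for $n=1$, where $M=K$.

Apply (3) with $p=t$ to the polynomials $x^\top Ax-\mathbb EX^\top AX$, for which $\mathbb EN(X)=2U$. Markov's inequality, $\mathbb P(|Y|>e\|Y\|_t)\le e^{-t}$, then gives (1).

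For (5), use (4) instead, together with
$$\Big\|\max_{A\in\mathcal A}|AX|\Big\|_{2t}\le CK\Big(\mathbb E\max_{A\in\mathcal A}|A\gamma|+V\sqrt t\Big).$$
This is the integrated form of the lemma in [KZ, Section 3.2], a consequence of the majorizing measure theorem. ∎

Any other convex concentration estimate can be inserted in the same way. For instance, [S, Proposition 3.1] gives $\kappa_p\le C_\alpha p^{1/\alpha}\|\max_i|X_i|\|_{\psi_\alpha}$. So (3) also extends Sambale's uniform inequality to both tails.

**Proof of Theorem 4.** The statement is invariant under replacing $X$ by $X/b$ and each $q$ by $q(b\,\cdot)$. So assume $C_0\beta_r=1$. We first show that every pair of type (II) and order $d$ with $\|N(X)\|_{4s}<\infty$ satisfies
$$\|F(X)-\mathbb EF(X)\|_s\le C_d\|N(X)\|_{4s}\qquad(1\le s\le4^{d-1}p).\tag{17}$$

We may take $N$ minimal, that is, $N(x)=\sup_u|F(x+u)-F(x)|(1+|u|)^{-d}$. Comparing both $F(y+u)$ and $F(y)$ with $F(x)$ shows that $N(y)\le2N(x)(1+|x-y|)^d$.

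Apply Lemma 9 with $s$ in place of $p$, and put $Y=(1+|X-\bar X|)^d$. Since $4ds\le r$, part (b) gives $\|Y\|_{4s}\le2^d$. Both $|F(X)-F(\bar X)|$ and $N(\bar X)$ are at most $2N(X)Y$, whose $L_{2s}$ norm is at most $2^{d+1}\|N(X)\|_{4s}$. Proposition 8 applies to $\bar X$ because $C_0\beta_s\le1$, and (17) follows.

Put $N_0=Z$. Each $N_k$ is continuous. It is also a supremum of functions that are affine in each variable, so it is separately convex. Taylor's formula gives
$$|N_k(x+u)-N_k(x)|\le\sum_{j=k+1}^dN_j(x)|u|^{j-k}.$$
Thus $(N_k,\sum_{j>k}N_j)$ is of type (II) and order $d$. By (17) with $s=4^kp$,
$$\|N_k(X)-\mathbb EN_k(X)\|_{4^kp}\le C_d\sum_{j>k}\|N_j(X)\|_{4^jp}\qquad(0\le k<d).\tag{18}$$
Since $N_d$ is constant, downward induction gives $\|N_k(X)\|_{4^kp}\le C_d\sum_{j\ge k}\mathbb EN_j(X)$ for $1\le k\le d$. Now (18) with $k=0$ proves the theorem. ∎

## 6. Sharpness and the role of independence

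**The logarithm in Corollary 3.** Let $1\le t\le n/2$ and $\Lambda=\log(n/t)$. Let the $X_i$ be independent, equal to $\pm\sqrt\Lambda$ with probability $t/(2n)$ each, and zero otherwise. Then $\mathbb Ee^{X_i^2}\le2$, so $K\le1$.

For $\mathcal A=\{I\}$ or $\mathcal A=\{-I\}$ we have $U\le\sqrt{\Lambda t}$ and $V=1$. With probability at least $e^{-2t}$ we have $X=0$, and then $Z_{\mathcal A}-\mathbb EZ_{\mathcal A}$ equals $-\Lambda t$ or $\Lambda t$, respectively. So either tail of (1) at level $3t$ requires $L\ge c\sqrt{\log(n/t)}$.

**Proof of Theorem 5.** Let $m=2^k$. Let $\varepsilon^1,\dots,\varepsilon^m$ be uniform on $\{-1,1\}^k$, and let $\delta_1,\dots,\delta_m$ be Bernoulli variables with mean $1/m$, all independent. Define the centered vector
$$X=\big((1-\delta_1)\varepsilon^1,\dots,(1-\delta_m)\varepsilon^m\big)\in\mathbb R^{km}.$$

*Convex concentration.* Let $f$ be convex and 1-Lipschitz. For $z\in\mathbb R^m$ put $g(z)=\mathbb Ef(z_1\varepsilon^1,\dots,z_m\varepsilon^m)$. Talagrand's convex concentration inequality for signs, a special case of the estimate from [KZ, Lemma 1.4] quoted above, applies conditionally on $\delta$. It gives
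$$\|f(X)-g(\mathbf 1-\delta)\|_{\psi_2}\le C.$$

The function $g$ is convex, $\sqrt k$-Lipschitz and even in each variable. In particular, $g\le g(\mathbf 1)$ on $[0,1]^m$. A subgradient $w$ of $g$ at $\mathbf 1$ satisfies $|w|\le\sqrt k$, and
$$0\le g(\mathbf 1)-g(\mathbf 1-\delta)\le\sum_j|w_j|\delta_j.$$

For $x\ge0$ we claim that
$$\log\mathbb Ee^{x\delta_j}\le x/m+4x^2/k.$$
If $x\ge k/4$, the left side is at most $x\le4x^2/k$. If $x\le k/4$, it is at most $(x+x^2e^{k/4})/m$, and $e^{k/4}2^{-k}\le1/k$. This proves the claim. Consequently, for $\lambda\ge0$,
$$\log\mathbb E\exp\Big(\lambda\sum_j|w_j|\delta_j\Big)\le\lambda\sqrt{k/m}+4\lambda^2\le\lambda+4\lambda^2.$$
Hence $\|g(\mathbf 1)-g(\mathbf 1-\delta)\|_{\psi_2}\le C$. It follows that $\|f(X)-g(\mathbf 1)\|_{\psi_2}\le C$, and so $K_{\rm cx}\le C$.

*The quadratic forms.* Let $\Pi_j$ be the coordinate projection onto the $j$-th block, and let $\mathcal A=\{-\Pi_1,\dots,-\Pi_m\}$. Then $U\le\sqrt k$, $V=1$, and
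$$Z_{\mathcal A}=k\max_j\delta_j-k/m.$$
Finally, $\mathbb P(\max_j\delta_j=0)=(1-1/m)^m\in[1/4,1/e]$. So $Z_{\mathcal A}$ takes two values at distance $k$, each with probability at least $1/4$. One lies at least $k/4$ above the mean, and the other at least $k/4$ below it. ∎
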